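\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz-cd,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathtt{D}}
\newcommand{\SC}{\mathtt{SC}}
\newcommand{\PP}{\mathtt{P}}
\newcommand{\OO}{\mathtt{O}}
\newcommand{\CC}{\mathtt{C}}
\newcommand{\LM}{\mathtt{LM}}
\newcommand{\Ar}{\mathtt{A}}
\newcommand{\HH}{\mathtt{H}}
\newcommand{\ee}{\mathtt{e}}
\newcommand{\Com}{\mathtt{Com}}
\newcommand{\PaB}{\mathtt{PaB}}
\newcommand{\CDh}{\widehat{\mathtt{CD}}}
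\newcommand{\BCD}{\mathrm{B}\CDh}
\newcommand{\PaPCD}{\mathtt{PaP}\CDh}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Swiss-Cheese operads and Arnold relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the operads of Swiss-Cheese type. We use this to give a rational model for the Swiss-Cheese operad in every dimension $n\ge3$, which is finite-dimensional in each arity and is presented by relations extending those of Arnold. For $n=2$ we prove that no finite-dimensional model exists, and that Idrissi's models are the only ones whose closed part is the operad of chord diagrams.
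\end{abstract}

\tableofcontents

\section{Introduction}

The little cubes operads $\DD_n$ have very small rational models. For $n\ge2$, their cohomology $\ee_n^*$ is generated by classes $g_{ij}$ subject to Arnold's relations \cite{Arn,Coh}. Since $\DD_n$ is formal \cite{Kon,Tam,Fre,FW}, these finite-dimensional algebras determine its rational homotopy type.

Voronov's Swiss-Cheese operad $\SC_n$ \cite{Vor} encodes an action of a $\DD_n$-algebra on a $\DD_{n-1}$-algebra. It is not formal for $n\ge2$ \cite{Liv}, so its cohomology is no longer enough. Idrissi \cite{Idr} treated the case $n=2$. He described the algebras over the fundamental groupoid of $\SC_2$ by means of Drinfeld centers. He then attached to each Drinfeld associator $\phi$ a rational model $\PaPCD^\phi$, which is a twisted product of $\DD_1$ with the operad $\CDh$ of chord diagrams.

We construct rational models in all higher dimensions, and we prove a converse to Idrissi's theorem. The first step is to find every way of twisting such a product. Roughly, a two-colored operad $\PP$ is \emph{of Swiss-Cheese type}, with open part $\OO$ and closed part $\CC$, if forgetting inputs gives a splitting $\PP(k,m)\simeq\OO(k)\times\CC(m)$ (Definition~\ref{def.type}). Below, $\otimes$ is the derived Boardman--Vogt tensor product.

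\begin{theoremintro}[See Theorem~\ref{thm.class} and Corollary~\ref{cor.sc}]\label{thm.A}
The $\infty$-category of operads of Swiss-Cheese type is equivalent to that of triples $(\OO,\CC,g)$, where $\OO$ and $\CC$ are reduced operads and $g:\DD_1\otimes\OO\to\CC$ is a morphism. Up to equivalence, $\SC_n$ is the only such operad with open part $\DD_{n-1}$ and closed part $\DD_n$.
\end{theoremintro}

This gives a criterion for recognizing models of $\SC_n$, and the second step is to apply it. As usual, open inputs are called terrestrial points and closed inputs are called aerial points.

\begin{theoremintro}[See Theorems~\ref{thm.model} and~\ref{thm.nofinite}]\label{thm.B}
The operad $\SC_n$ has a rational Hopf cooperad model which is finite-dimensional in every arity if and only if $n\ne2$.

For $n\ge3$ there is such a model $\Ar_n$ with closed part $\ee_n^*$. Its algebra $\Ar_n(k,m)$ on $k$ terrestrial and $m$ aerial points has dimension $(k+2m)!/(m+1)!$. It is generated by elements $\theta_{xy}=(-1)^{n-1}\theta_{yx}$ of degree $n-2$ and $\omega_{xy}$ of degree $n-1$, for distinct points $x,y$, with $\omega_{xy}=0$ when $x$ is terrestrial. The differential is
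\[ d\theta_{xy}=\omega_{xy}+(-1)^{n-1}\omega_{yx},\qquad d\omega_{xy}=0. \]
Monomials whose graph contains a cycle vanish, and the other relations are
\begin{gather}
\theta_{xy}\theta_{yz}+\theta_{yz}\theta_{zx}+\theta_{zx}\theta_{xy}=0,\label{eq.r0}\\
\theta_{xy}(\omega_{ix}-\omega_{iy})=\theta_{iy}\omega_{ix}+(-1)^n\theta_{ix}\omega_{iy},\label{eq.r1}\\
\omega_{ix}\omega_{jx}=\omega_{ij}\omega_{jx}+\omega_{ix}\omega_{ji},\label{eq.r2}
\end{gather}
where $i,j$ are aerial and the three indices in each relation are distinct.
\end{theoremintro}

The cooperad $\Ar_n$ has integer structure constants and involves no associator. In dimension two, by contrast, a model built on chord diagrams carries exactly the information of an associator.

\begin{theoremintro}[See Theorem~\ref{thm.two}]\label{thm.C}
Operads of Swiss-Cheese type whose open and closed parts are identified with $\DD_1$ and $\BCD$ are classified by the rational solutions $(\mu,\Phi)$ of Drinfeld's pentagon and hexagon equations, $\mu=0$ included. Those with $\mu\neq0$ are Idrissi's models. If the identifications are forgotten, exactly two equivalence classes remain: the rational Swiss-Cheese operad and the formal one.
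\end{theoremintro}

The closest precedent for Theorem~\ref{thm.A} is due to Turchin \cite{Tur}. He isolated the conditions of Definition~\ref{def.type}, and proved that $\Map(\SC_n,\PP)\simeq\Map(\DD_{n-1},\PP^\oo)$ when $\PP$ satisfies them. He remarks that he knows no examples besides the Swiss-Cheese operads and their localizations. Theorem~\ref{thm.A} lists all those whose two parts are reduced. It also proves his conjecture that the resulting map $\Map(\DD_{m-1},\DD_{n-1})\to\Map(\DD_m,\DD_n)$ is $\DD_1\otimes-$. Our proof is different from his and uses Lurie's endomorphism objects \cite{HA}, in the spirit of Kontsevich's Swiss-Cheese conjecture \cite{Kon,Tho}. Along the way we recover the half-space case of the additivity theorem of Carmona--\v{S}vraka \cite{CS}.

As for Theorem~\ref{thm.B}, Willwacher \cite{Wil} has built a model of $\SC_n$ over $\mathbb R$ for all $n\ge2$. It is an infinite-dimensional graph complex whose differential involves configuration space integrals, and our $\omega_{xy}$ play the role of its directed edges. The cooperad $\Ar_n$ was designed to be dual to the operad of coisotropic morphisms of Melani and Safronov \cite{MS,Saf}, although we neither prove nor use this identification. Safronov's Poisson additivity theorem \cite{Saf} already points to that operad as a model for the \emph{chains} on $\SC_n$. Theorem~\ref{thm.B} also accounts for the commutative products, which are needed to recover the rational homotopy type. Relation~\eqref{eq.r2} occurs in the cohomology of the group of loops, computed by Jensen--McCammond--Meier \cite{JMM}.

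Section~\ref{sec.back} fixes our conventions. Section~\ref{sec.type} contains the classification and the recognition criterion, Section~\ref{sec.arnold} constructs the model $\Ar_n$, and Section~\ref{sec.two} deals with dimension two.

\section{Background}\label{sec.back}

\subsection{Operads}

Our operads include nullary operations, so we drop the subscript $+$ used in \cite{Idr}. A one-colored operad $\OO$ is \textbf{reduced} if $\OO(0)$ and $\OO(1)$ are contractible. A \textbf{relative operad} $\PP$ has two colors $\cc$ and $\oo$, and no operation with an open input and a closed output. We write $\PP(k,m)$ for the space of operations with $k$ open inputs, $m$ closed inputs and an open output. We write $\PP^\cc$ for the closed part and $\PP^\oo=\PP(-,0)$ for the open part.

As in \cite{HKK}, we pass freely between simplicial operads and the $\infty$-operads of \cite{HA}; see \cite{CHH} for the comparison. Mapping spaces are derived, and morphisms of relative operads preserve colors. We let $\LM$ be the relative operad whose algebras are pairs of an associative algebra (closed) and a left module (open). Its closed part is equivalent to $\DD_1$.

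We use the cubical version of $\SC_n$. Its closed part is $\DD_n$, and $\SC_n(k,m)\subset\DD_n(k+m)$ consists of the configurations whose first $k$ cubes rest on the bottom face. The other cubes may touch that face. Taking bottom faces gives an equivalence $\SC_n^\oo\simeq\DD_{n-1}$.

For $n\ge2$ and a finite set $M$, the algebra $\ee_n^*(M)=H^*(\DD_n(M);\Q)$ is generated by classes $g_{ij}=(-1)^ng_{ji}$ of degree $n-1$, pulled back from arity two. The relations are
\[ g_{ij}^2=0,\qquad g_{ij}g_{jl}+g_{jl}g_{li}+g_{li}g_{ij}=0. \]
Monomials whose graph contains a cycle vanish. Given a total order on $M$, the products $\prod_{z\in M}u_z$ with $u_z\in\{1\}\cup\{g_{iz}\mid i>z\}$ form a basis, so the dimension is $|M|!$ \cite{Arn,Coh}.

\subsection{Rational models}

Let $\mathbb T$ be the multi-sorted algebraic theory of relative operads. A relative operad in a category with finite products is a product-preserving functor out of $\mathbb T$. By \cite{Ber}, product-preserving functors from $\mathbb T$ to the $\infty$-category of spaces have the same homotopy theory as simplicial relative operads.

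A \textbf{Hopf cooperad} is an operad in the opposite of the category of non-negatively graded commutative dg-algebras over $\Q$. It defines a \textbf{homotopy Hopf cooperad}, meaning a functor from $\mathbb T^{\mathrm{op}}$ to the $\infty$-category of commutative dg-algebras which preserves finite coproducts. Sullivan's cochains $C^*(\PP)$ on an operad of finite type are another example. We say that $\HH$ is a \textbf{rational model} of $\PP$ if $\HH\simeq C^*(\PP)$. The same definitions apply with one color.

The derived realization $\langle R\rangle=\Map(R,\Q)$ turns tensor products into products. Hence $\langle\HH\rangle$ is an operad, and
\begin{equation}\label{eq.adj}
\Map(\HH,C^*(\PP))\simeq\Map(\PP,\langle\HH\rangle).
\end{equation}

Let $\PaB$ and $\CDh$ be the operads in groupoids of parenthesized braids and of completed chord diagrams \cite{Fre,Idr}. We have $\DD_2\simeq\mathrm B\PaB$ and $\langle\ee_2^*\rangle\simeq\BCD$. A rational Drinfeld associator is a morphism $\PaB\to\CDh$ sending the braiding to $e^{\mu t_{12}/2}$ with $\mu\ne0$. Associators exist \cite{Dri}, and each of them gives, through \eqref{eq.adj}, an equivalence $\ee_2^*\simeq C^*(\DD_2)$ \cite[\S II.14]{Fre}.

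\section{Operads of Swiss-Cheese type}\label{sec.type}

\subsection{Definition}

\begin{definition}\label{def.type}
A relative operad $\PP$ is \textbf{of Swiss-Cheese type} if $\PP^\oo$ and $\PP^\cc$ are reduced and:
\begin{enumerate}
\item[(S1)] $\PP(0,1)$ is contractible, and composing with a point $f\in\PP(0,1)$ gives equivalences $\PP^\cc(m)\to\PP(0,m)$;
\item[(S2)] inserting nullary operations gives equivalences $\PP(k,m)\to\PP(k,0)\times\PP(0,m)$.
\end{enumerate}
\end{definition}

A morphism between two such operads is an equivalence as soon as it is one on the open and closed parts.

In any relative operad, two open inputs can be made closed in either order. This gives a commutative square
\begin{equation}\label{eq.square}
\begin{tikzcd}
\PP(2,0)\times\PP(0,1)^2\rar\dar&\PP(1,1)\times\PP(0,1)\dar\\
\PP(1,1)\times\PP(0,1)\rar&\PP(0,2).
\end{tikzcd}
\end{equation}
The decomposition into hemispheres in the next lemma is the one behind Livernet's non-formality theorem \cite{Liv}.

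\begin{lemma}\label{lem.hemi}
The operad $\SC_n$ is of Swiss-Cheese type. For $n\ge2$, its square \eqref{eq.square} is homotopy cocartesian.
\end{lemma}

\begin{proof}
Take for $f$ the whole cube. Then (S1) is clear. Condition (S2) follows from the equivalence of $\SC_n(k,m)$ with the space of configurations of $k$ points on the boundary of a half-space and $m$ points in its interior \cite{Vor}.

With this $f$, the square becomes the square of subspaces $U_1\cap U_2$, $U_1$, $U_2$, $\DD_n(2)$, where $U_i$ is the contractible space of configurations whose $i$th cube rests on the bottom. Consider the direction from the center of the bottom face of the first cube to that of the second. It maps these four spaces by equivalences to the equator, the two closed hemispheres and the sphere $S^{n-1}$.
\end{proof}

\subsection{The universal action}

For a reduced operad $\OO$, a morphism $\LM\otimes\OO\to\PP$ means a bifunctor sending the algebra color to $\cc$ and the module color to $\oo$. It restricts to morphisms $\OO\to\PP^\oo$ and $\DD_1\otimes\OO\to\PP^\cc$.

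\begin{proposition}\label{prop.lift}
If $\PP$ is of Swiss-Cheese type and $\OO$ is reduced, then restriction is an equivalence
\[ \Map(\LM\otimes\OO,\PP)\xrightarrow{\sim}\Map(\OO,\PP^\oo). \]
\end{proposition}

We use the following facts from \cite[\S4.7.1]{HA}. Let $\cM$ be left-tensored over a monoidal $\infty$-category $\cA$, and let $N\in\cM$. The pairs $(a,\,a\otimes N\to N)$ form a monoidal $\infty$-category $\cA[N]$, functorially in $(\cA,\cM,N)$, and $\cA[N]\to\cA$ is a right fibration. Algebras in $\cA[N]$ are algebras in $\cA$ together with an action on $N$.

Let $\cE(N)$ be the monoidal $\infty$-category of objects of $\cA[N]$ under the unit. The unit is the initial algebra, so we still have
\begin{equation}\label{eq.end}
\Alg(\cE(N))\simeq\LMod(\cM)\times_{\cM}\{N\}.
\end{equation}
If the unit of $\cA$ is an initial object, then $\cE(N)\to\cA$ is the right fibration classified by
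\[ E_N(a)=\fib_{\id}\bigl(\Map(a\otimes N,N)\to\Map(N,N)\bigr). \]

\begin{proof}[Proof of Proposition~\ref{prop.lift}]
Let $\cA\subset\cD$ be the symmetric monoidal envelopes of $\PP^\cc\subset\PP$ \cite[\S2.2.4]{HA}. Their unit is initial, and $\PP$ is the full suboperad of $\cD$ on $\cc$ and $\oo$. We regard $\cD$ as left-tensored over $\cA$.

The $\infty$-category $\LMod(\cD)$ is symmetric monoidal under the pointwise tensor product \cite[\S3.2.4]{HA}. Let $\mathtt L$ be its full suboperad on the objects whose underlying pair is $(\cc,\oo)$. Then $\Map(\LM\otimes\OO,\PP)=\Map(\OO,\mathtt L)$, so it suffices to show that $\mathtt L\to\PP^\oo$ is an equivalence.

\emph{Objects.} By (S1) and (S2), $\PP(1,1)$ is contractible, and composing with a point $\alpha\in\PP(1,1)$ gives equivalences $\PP^\cc(m)\to\PP(1,m)\simeq E_\oo(\cc^{\otimes m})$. Thus $(\cc,\alpha)$ is a final object of $\cE(\oo)$, and so is every object lying over $\cc$. By \cite[\S3.2.2]{HA}, $\Alg(\cE(\oo))$ has a final object, and an algebra is final if and only if its underlying object is. Hence $\mathtt L$ is nonempty, and its objects are final in $\Alg(\cE(\oo))$.

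\emph{Operations.} Let $X,X_1,\dots,X_k$ be objects of $\mathtt L$. Put $Y=X_1\otimes\dots\otimes X_k$ and $N=\oo^{\otimes k}$, and fix $\varphi:N\to\oo$. We must show that the fiber $F$ of $\Map(Y,X)\to\Map(N,\oo)$ over $\varphi$ is contractible.

View $\varphi$ as an object of $\Fun(\Delta^1,\cD)$, which is left-tensored over $\Fun(\Delta^1,\cA)$. Source and target give monoidal functors $q:\cE(\varphi)\to\cE(N)$ and $p:\cE(\varphi)\to\cE(\oo)$. By \eqref{eq.end}, $F$ is the fiber over $(Y,X)$ of
\[ \Alg(\cE(\varphi))\to\Alg(\cE(N))\times\Alg(\cE(\oo)). \]
The fiber of $\cE(\varphi)$ over an arrow $a\to b$ of $\cA$ is
\[ E_N(a)\times_{G(a)}E_\oo(b),\qquad G(a)=\fib_\varphi\bigl(\Map(a\otimes N,\oo)\to\Map(N,\oo)\bigr). \]
For $a=\cc^{\otimes m}$, precomposition with $\varphi$ is an equivalence $E_\oo(a)\to G(a)$. Indeed, by (S2), forgetting the open inputs identifies both sides with $\PP(0,m)$. Postcomposition with $\varphi$ therefore defines a functor $r:\cE(N)\to\cE(\oo)$ over $\cA$, and $\cE(\varphi)$ is the $\infty$-category of triples $(e,\,e',\,r(e)\to e')$.

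Let $\cE'$ be the full non-symmetric suboperad of $\cE(\varphi)$ on the objects $z$ such that $p(z)$ is final. By this description, every object of $\cE(N)$ lifts to $\cE'$, and $\Map(y,z)\to\Map(qy,qz)$ is an equivalence for all $z\in\cE'$ and all $y\in\cE(\varphi)$. Taking for $y$ a tensor product of objects of $\cE'$, we see that $q:\cE'\to\cE(N)$ is an equivalence of non-symmetric $\infty$-operads. So $\Alg(\cE')\simeq\Alg(\cE(N))$.

Finally, $\Alg(\cE')$ is the preimage of the full subcategory of final objects of $\Alg(\cE(\oo))$. That subcategory is contractible and contains $X$. Hence $F$ is contractible.
\end{proof}

\subsection{Classification}

Given reduced operads $\OO,\CC$ and a morphism $g:\DD_1\otimes\OO\to\CC$, we form the pushout of $\infty$-operads
\[ \PP_g=(\LM\otimes\OO)\sqcup_{\DD_1\otimes\OO}\CC. \]

\begin{proposition}\label{prop.push}
The operad $\PP_g$ is of Swiss-Cheese type, and the canonical maps $\OO\to\PP_g^\oo$ and $\CC\to\PP_g^\cc$ are equivalences.
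\end{proposition}

\begin{proof}
Every color of $\PP_g$ is equivalent to $\cc$ or $\oo$. We determine the operations by computing free algebras. For a presentably symmetric monoidal $\infty$-category $\cV$, we have
\[ \Alg_{\PP_g}(\cV)\simeq\Alg_\OO(\LMod(\cV))\times_{\Alg_\OO(\Alg(\cV))}\Alg_\CC(\cV). \]

The forgetful functor $\LMod(\cV)\to\Alg(\cV)\times\cV$ is symmetric monoidal, with left adjoint $(B,R)\mapsto(B,B\otimes R)$ \cite[\S4.2.4]{HA}. The oplax structure maps of this left adjoint only permute tensor factors, so they are equivalences. The adjunction therefore passes to $\OO$-algebras. Its unit is the identity on the first coordinate, so it is an adjunction relative to $\Alg_\OO(\Alg(\cV))$, and it can be pulled back along $g^*$ \cite[\S7.3.2]{HA}. Thus the forgetful functor
\[ \Alg_{\PP_g}(\cV)\to\Alg_\CC(\cV)\times\Alg_\OO(\cV) \]
has left adjoint $(B,R)\mapsto(B,B\otimes R)$. In particular, the free $\PP_g$-algebra on a closed object $W$ and an open object $V$ is the pair $(\CC(W),\,\CC(W)\otimes\OO(V))$, where $\CC(W)$ and $\OO(V)$ are the free algebras.

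Now let $\cV$ be the $\infty$-category of presheaves on the groupoid of pairs of finite sets, with Day convolution. Let $V$ and $W$ be represented by $(\{1\},\varnothing)$ and $(\varnothing,\{1\})$. By the formula for free algebras \cite[\S3.1.3]{HA}, the values of the free algebra on $(W,V)$ are the spaces of operations of $\PP_g$.

Comparing the two descriptions, we find that $\PP_g$ is a relative operad with closed part $\CC$, and that
\[ \CC(m)\times\OO(k)\to\PP_g(k,m),\qquad(x,y)\mapsto\alpha(x,y), \]
is an equivalence, where $\alpha$ is the action map of $\LM$. Forgetting the closed inputs of $\alpha(x,y)$ gives $y$, because the action is unital. Forgetting the open inputs gives $f(x)$, with $f=\alpha(\id,*)$. The remaining claims follow.
\end{proof}

A morphism of triples $(\OO,\CC,g)\to(\OO',\CC',g')$ consists of $u:\OO\to\OO'$, $v:\CC\to\CC'$ and a homotopy $vg\simeq g'(\DD_1\otimes u)$.

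\begin{theorem}\label{thm.class}
The functor $(\OO,\CC,g)\mapsto\PP_g$ is an equivalence from the $\infty$-category of triples to that of operads of Swiss-Cheese type. In particular, the space of such operads with open part identified with $\OO$ and closed part identified with $\CC$ is $\Map(\DD_1\otimes\OO,\CC)$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop.lift} and~\ref{prop.push}, the map $u\mapsto\LM\otimes u$ gives an equivalence $\Map(\OO,\OO')\simeq\Map(\LM\otimes\OO,\PP_{g'})$. The universal property of the pushout then yields
\[ \Map(\PP_g,\PP_{g'})\simeq\Map(\OO,\OO')\times_{\Map(\DD_1\otimes\OO,\CC')}\Map(\CC,\CC'), \]
which is the mapping space of triples.

If $\PP$ is of Swiss-Cheese type, Proposition~\ref{prop.lift} extends the identity of $\PP^\oo$ to a morphism $\LM\otimes\PP^\oo\to\PP$. Let $g:\DD_1\otimes\PP^\oo\to\PP^\cc$ be its closed part. The induced morphism $\PP_g\to\PP$ is an equivalence on open and closed parts, hence an equivalence.
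\end{proof}

In the next corollary, (a) is due to Carmona--\v{S}vraka \cite{CS} and (b) to Turchin \cite{Tur}. Statement (c) is conjectured in the introduction of \cite{Tur}.

\begin{corollary}\label{cor.sc}
Let $m,n\ge1$.
\begin{enumerate}
\item[(a)] $\SC_n\simeq\LM\otimes\DD_{n-1}$.
\item[(b)] $\Map(\SC_n,\PP)\simeq\Map(\DD_{n-1},\PP^\oo)$ for every $\PP$ of Swiss-Cheese type.
\item[(c)] The zigzag $\Map(\DD_{m-1},\DD_{n-1})\xleftarrow{\sim}\Map(\SC_m,\SC_n)\to\Map(\DD_m,\DD_n)$ represents $\DD_1\otimes-$.
\item[(d)] Every operad of Swiss-Cheese type with open part $\DD_{n-1}$ and closed part $\DD_n$ is equivalent to $\SC_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
The product of cubes is a bifunctor $\SC_1\times\DD_{n-1}\to\SC_n$. Precompose it with the morphism $\LM\to\SC_1$ given by the action of intervals on half-intervals. The result $\LM\otimes\DD_{n-1}\to\SC_n$ is the identity on open parts. Its closed part $g:\DD_1\otimes\DD_{n-1}\to\DD_n$ is an equivalence by Dunn additivity \cite[Theorem 5.1.2.2]{HA}. Hence $\SC_n\simeq\PP_g\simeq\LM\otimes\DD_{n-1}$, which proves (a).

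Now (b) is Proposition~\ref{prop.lift}, and (c) follows from the description of morphisms of triples. For (d), every endomorphism of $\DD_n$ is an equivalence \cite[Theorem B]{HKK}. So all triples $(\DD_{n-1},\DD_n,g)$ are equivalent.
\end{proof}

\subsection{Recognition of rational models}

We say that a homotopy Hopf cooperad $\HH$ is of Swiss-Cheese type if it satisfies the conditions dual to those of Definition~\ref{def.type}, with products replaced by tensor products. In this case $\langle\HH\rangle$ is of Swiss-Cheese type. We call $\HH$ \textbf{nondegenerate} if its square dual to \eqref{eq.square} is homotopy cartesian.

\begin{theorem}\label{thm.recog}
Let $n\ge2$, and let $\HH$ be a nondegenerate homotopy Hopf cooperad of Swiss-Cheese type with $\dim H^*(\HH^\cc(m))\le m!$ for all $m$. Then every equivalence $\HH^\oo\simeq C^*(\DD_{n-1})$ extends, uniquely up to a contractible space of choices, to an equivalence $\HH\simeq C^*(\SC_n)$.
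\end{theorem}

\begin{proof}
By \eqref{eq.adj} and Corollary~\ref{cor.sc}(b), the given equivalence has an essentially unique extension to a morphism $\psi:\HH\to C^*(\SC_n)$.

Consider the induced map between the squares dual to \eqref{eq.square}. Both squares are homotopy cartesian, by hypothesis and by Lemma~\ref{lem.hemi}. The map is an equivalence in arities $(2,0)$, $(1,1)$ and $(0,1)$, so it is one in arity $(0,2)$. By (S1), $\HH^\cc(2)\to C^*(\DD_n(2))$ is an equivalence.

The algebra $H^*(\DD_n(m))$ is generated by classes pulled back from arity two, and $\psi$ commutes with these pullbacks. Thus $H^*(\HH^\cc(m))\to H^*(\DD_n(m))$ is onto, and it is bijective by the dimension bound. So $\psi$ is an equivalence on both parts, hence in every arity by (S1) and (S2).
\end{proof}

\section{Arnold relations}\label{sec.arnold}

\subsection{The cooperad}

Fix $n\ge3$. Let $X=K\sqcup M$ be a finite set, with terrestrial points $K$ and aerial points $M$. The \textbf{graph} of a monomial in the generators of Theorem~\ref{thm.B} has vertex set $X$, and one edge between $x$ and $y$ for each factor $\theta_{xy}$ or $\omega_{xy}$. Two edges with the same endpoints count as a cycle.

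\begin{definition}
Let $\Ar_n(X)$ be the free graded commutative algebra on these generators, modulo the monomials containing a cycle and the relations \eqref{eq.r0}--\eqref{eq.r2}.
\end{definition}

The three relations can be written as one. Adjoin a variable $\varepsilon_i$ of degree $-1$ for each $i\in M$, put $\varepsilon_x=0$ for $x\in K$, and set
\[ \Theta_{xy}=\theta_{xy}+\varepsilon_x\omega_{xy}+(-1)^{n-1}\varepsilon_y\omega_{yx}. \]
This element has degree $n-2$, and $\Theta_{yx}=(-1)^{n-1}\Theta_{xy}$. Up to sign, \eqref{eq.r0}--\eqref{eq.r2} are the coefficients of $1$, $\varepsilon_i$ and $\varepsilon_i\varepsilon_j$ in Arnold's expression
\begin{equation}\label{eq.R}
\begin{split}
R_{xyz}&=\Theta_{xy}\Theta_{yz}+\Theta_{yz}\Theta_{zx}+\Theta_{zx}\Theta_{xy}\\
&=\Theta_{xy}(\Theta_{yz}-\Theta_{xz})+\Theta_{yz}\Theta_{zx}.
\end{split}
\end{equation}

For a possibly empty subset $Y\subset X$, put $X/Y=(X\setminus Y)\sqcup\{*\}$, and let $\bar x$ be the image of $x$ in $X/Y$. The cocompositions are the algebra maps
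\begin{align*}
\Delta^\oo_Y&:\Ar_n(X)\to\Ar_n(X/Y)\otimes\Ar_n(Y)&&\text{($*$ terrestrial)},\\
\Delta^\cc_Y&:\Ar_n(X)\to\Ar_n(X/Y)\otimes\ee_n^*(Y)&&\text{($Y\subset M$, $*$ aerial)},
\end{align*}
defined as follows. If $x$ and $y$ are not both in $Y$, they send $\theta_{xy}$ to $\theta_{\bar x\bar y}\otimes1$ and $\omega_{xy}$ to $\omega_{\bar x\bar y}\otimes1$. The latter is zero when $\bar x$ is terrestrial. If $x,y\in Y$, we set
\[ \Delta^\oo_Y\theta_{xy}=1\otimes\theta_{xy},\qquad\Delta^\oo_Y\omega_{xy}=1\otimes\omega_{xy},\qquad\Delta^\cc_Y\theta_{xy}=0,\qquad\Delta^\cc_Y\omega_{xy}=1\otimes g_{xy}. \]

\begin{proposition}\label{prop.coop}
These formulas make $\Ar_n$ a relative Hopf cooperad, with closed part $\ee_n^*$ and open part $\ee_{n-1}^*$.
\end{proposition}

\begin{proof}
The differential preserves the graph of a monomial. Let $\partial=\sum_i\partial/\partial\varepsilon_i$. The derivations $d$ and $\partial$ agree on each $\Theta_{xy}$, so $dR_{xyz}=\partial R_{xyz}$. Hence $d$ preserves the ideal of relations.

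A cycle either lies in $Y$ or produces a cycle in $X/Y$, so the cocompositions kill monomials with cycles. We check that they kill $R_{xyz}$, extending them linearly in the $\varepsilon_i$.
\begin{itemize}
\item If at most one index lies in $Y$, the image is $R_{\bar x\bar y\bar z}\otimes1$, up to renaming a variable $\varepsilon$.
\item Suppose that $x,y\in Y$ and $z\notin Y$. The last term of \eqref{eq.R} becomes a double edge. The map $\Delta^\oo_Y$ kills $\Theta_{yz}-\Theta_{xz}$. The map $\Delta_Y^\cc$ sends this difference to $(\varepsilon_y-\varepsilon_x)\omega_{*z}$ and sends $\Theta_{xy}$ to $(\varepsilon_x-\varepsilon_y)g_{xy}$. Their product vanishes, since $(\varepsilon_x-\varepsilon_y)^2=0$.
\item If $x,y,z\in Y$, then $\Delta^\oo_YR_{xyz}=1\otimes R_{xyz}$, while
\[ \Delta_Y^\cc R_{xyz}=\pm(\varepsilon_x\varepsilon_y+\varepsilon_y\varepsilon_z+\varepsilon_z\varepsilon_x)(g_{xy}g_{yz}+g_{yz}g_{zx}+g_{zx}g_{xy})=0. \]
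\end{itemize}
Compatibility with $d$, coassociativity, counitality and equivariance can be read off on generators. The only cancellation needed is $g_{xy}+(-1)^{n-1}g_{yx}=0$. For $M=\varnothing$ we recover the presentation and the cocompositions of $\ee^*_{n-1}$.
\end{proof}

\subsection{A basis of forests}

Choose any total order on $X$. Orient the edge $\omega_{xy}$ from $x$ to $y$, and orient each $\theta$-edge from its smaller to its larger endpoint. A monomial is \textbf{admissible} if its graph is a forest in which every vertex has at most one incoming edge. We identify monomials that differ by a sign.

\begin{proposition}\label{prop.basis}
The admissible monomials form a basis of $\Ar_n(X)$.
\end{proposition}

\begin{proof}
Each term of \eqref{eq.r0}--\eqref{eq.r2} is a tree on the three vertices involved. So the relations preserve connected components, and $\Ar_n(X)$ is a direct sum, over the partitions of $X$, of tensor products of spaces spanned by trees. It suffices to treat trees with vertex set $X$.

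\emph{Step 1: rooted trees span.} Say that a tree is $r$-rooted if all its $\omega$-edges point away from the vertex $r$, and rooted if this holds for some $r$.

Consider first a tree in which exactly one $\omega$-edge, $\omega_{zy}$, points toward $r$. We show that it is a combination of rooted trees, by induction on the distance from $y$ to $r$. If $y=r$, the tree is $z$-rooted. Otherwise let $w$ be the neighbor of $y$ in the direction of $r$. The edge between them is $\theta_{yw}$ or $\omega_{wy}$, and we apply the corresponding relation:
\[ \theta_{yw}\omega_{zy}=\theta_{yw}\omega_{zw}+\theta_{zw}\omega_{zy}\pm\theta_{zy}\omega_{zw},\qquad\omega_{zy}\omega_{wy}=\omega_{zw}\omega_{wy}+\omega_{zy}\omega_{wz}. \]
The other edges keep their direction relative to $r$. In the terms containing $\omega_{zw}$, this is the only $\omega$-edge pointing toward $r$, and its head is closer to $r$. The other terms are $r$-rooted. This completes the induction.

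Now take any tree, remove a leaf, and expand the remainder into rooted trees by induction on $|X|$. Putting the leaf back gives trees that are either rooted or of the kind just treated.

\emph{Step 2: admissible trees span.} In an $r$-rooted tree, call the connected components formed by the $\theta$-edges \emph{blocks}. The block of $r$ receives no $\omega$-edge, and every other block receives exactly one. The height of a vertex is the number of $\omega$-edges between it and $r$.

Apply \eqref{eq.r1} to a factor $\theta_{xy}\omega_{ix}$. The two terms on its right-hand side give $r$-rooted trees of smaller total height. Modulo such trees, we may therefore slide the head of an $\omega$-edge along a $\theta$-edge. By induction on the total height, we may assume that each $\omega$-edge ends at the least vertex of a block.

By the classical argument, \eqref{eq.r0} rewrites the $\theta$-tree on each block as a combination of trees in which every vertex but the least has exactly one smaller neighbor. The resulting monomials are admissible.

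\emph{Step 3: independence.} We argue by induction on $|X|$, the case $|X|=1$ being clear. An admissible tree has a unique vertex with no incoming edge, which we call its root. Suppose that $\sum c_tt=0$ is a nontrivial relation between admissible trees. Among the trees with $c_t\ne0$, choose one whose root $r$ is largest and, subject to this, whose sum of distances to the root is largest.

Suppose that $t$ contains an edge $\theta_{rs}$, so that $r<s$. Removing it leaves admissible trees $t_1,t_2$ with roots $r,s$ and vertex sets $X_1,X_2$. Collapse $X_1$ and $X_2$ to terrestrial points $1$ and $2$ by cocomposition, and take the coefficient of $\theta_{12}$. An admissible tree $t'$ is sent to $\pm t'|_{X_1}\otimes t'|_{X_2}$ if it has just one edge between $X_1$ and $X_2$ and this is a $\theta$-edge. Otherwise it is sent to zero.

The restrictions are admissible trees. By induction, we get $\sum\pm c_{t'}=0$, where $t'$ runs over the admissible trees obtained by joining $t_1$ and $t_2$ with a $\theta$-edge. This edge must end at $r$ or at $s$. If it ends at $r$, the root of $t'$ is $s>r$. If it ends at $s$ and $t'\ne t$, then $t'$ has root $r$ and a larger sum of distances. So $c_{t'}=0$ for all $t'\ne t$, and hence $c_t=0$, a contradiction.

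Suppose instead that the edges at $r$ are $\omega_{rs_1},\dots,\omega_{rs_p}$. Removing $r$ leaves admissible trees $t_j$ with roots $s_j$ and vertex sets $X_j$. Collapse each $X_j$ to a terrestrial point $j$, and take the coefficient of $\omega_{r1}\cdots\omega_{rp}$. This is well defined: with one aerial point there is no relation \eqref{eq.r2}, and every term of \eqref{eq.r0} and \eqref{eq.r1} contains a $\theta$.

A tree contributes to $t_1\otimes\dots\otimes t_p$ only if it consists of the $t_j$ and of one $\omega$-edge from $r$ into each $X_j$. If it is admissible, these edges must end at the $s_j$, so the tree is $t$. By induction $c_t=0$, again a contradiction.
\end{proof}

\begin{corollary}\label{cor.dim}
Let $|K|=k$ and $|M|=m$. If $s$ counts the factors $\theta$ and $t$ counts the factors $\omega$, the Hilbert series of $\Ar_n(X)$ is $\prod_{j=1}^{k+m-1}(1+js+mt)$. In particular, $\dim\Ar_n(X)=(k+2m)!/(m+1)!$.
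\end{corollary}

\begin{proof}
We may assume $X\neq\varnothing$. Let $\chi$ be the indicator vector of $M$, and let $\mathbf 1$ be the vector of ones. By the directed matrix-tree theorem, applied after adding a vertex joined to all the roots, the series is $\det(U-t\,\mathbf 1\chi^{T})$. Here $U$ is lower triangular, with entries $-s$ below the diagonal and diagonal entries $1+js+mt$ for $0\le j<k+m$. Since $U\mathbf 1=(1+mt)\mathbf 1$, the determinant equals
\[ \det U\cdot(1-t\chi^TU^{-1}\mathbf 1)=\det U/(1+mt).\qedhere \]
\end{proof}

\subsection{Cohomology}

The following is an algebraic form of the Fadell--Neuwirth fibration.

\begin{lemma}\label{lem.fn}
For $z\in M$, multiplication is a quasi-isomorphism
\[ \Ar_n(X\setminus z)\otimes\operatorname{span}\bigl(1,\ \omega_{iz}\mid i\in M\setminus z\bigr)\longrightarrow\Ar_n(X). \]
\end{lemma}

\begin{proof}
Order $X$ so that $z$ is the least element. Then no $\theta$-edge enters $z$. By Proposition~\ref{prop.basis}, the map is injective, and its image is spanned by the admissible monomials with no edge leaving $z$. The quotient complex $Q$ has the other admissible monomials as a basis.

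Grade $\Ar_n(X)$ by the number of factors $\omega_{zx}$; the relations are homogeneous for this grading. Write $d=d_z+d'$, where $d_z$ is the derivation $\theta_{zx}\mapsto\omega_{zx}$. It raises the grading by one, while $d'$ preserves it. So $Q$ is the total complex of a finite double complex, and it suffices to show that $(Q,d_z)$ is acyclic.

Replacing $\theta_{zx}$ by $\omega_{zx}$ does not change the oriented forest, so it preserves admissibility. Fix the oriented forest and the types of the edges that do not leave $z$. The corresponding summand of $(Q,d_z)$ is a tensor product of the acyclic complexes $\Q\theta_{zx}\to\Q\omega_{zx}$, one for each edge leaving $z$. There is at least one such edge, so the summand is acyclic.
\end{proof}

\begin{proposition}\label{prop.type}
The Hopf cooperad $\Ar_n$ is of Swiss-Cheese type and nondegenerate.
\end{proposition}

\begin{proof}
We have $\Ar_n(X)=\Q$ for $|X|\le1$. Order $M$, and remove its points in increasing order using Lemma~\ref{lem.fn}. This shows that $H^*(\Ar_n(X))$ is a free module over $\Ar_n(K)=\ee^*_{n-1}(K)$, with basis the products $\prod_{z\in M}u_z$, where $u_z\in\{1\}\cup\{\omega_{iz}\mid i\in M,\ i>z\}$. This basis does not depend on $K$, which gives (S2). For $K=\varnothing$, the map $\Delta^\cc_M$ sends it to the standard basis of $\ee^*_n(M)$, which gives (S1).

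The square dual to \eqref{eq.square} is
\[ \begin{tikzcd}
\operatorname{span}(1,\theta_{12},\omega_{12},\omega_{21})\rar\dar&\operatorname{span}(1,\theta_{12},\omega_{12})\dar\\
\operatorname{span}(1,\theta_{12},\omega_{21})\rar&\operatorname{span}(1,\theta_{12}),
\end{tikzcd} \]
where each map kills one of the $\omega$'s. It is cartesian and its maps are surjective, so it is homotopy cartesian.
\end{proof}

\subsection{The model}

\begin{theorem}\label{thm.model}
Each rational Drinfeld associator determines equivalences $\Ar_n\simeq C^*(\SC_n)$ for all $n\ge3$. In particular, $\Ar_n$ is a rational model of $\SC_n$.
\end{theorem}

\begin{proof}
The associator gives an equivalence $\ee_2^*\simeq C^*(\DD_2)$. Suppose that we have an equivalence $\ee_{n-1}^*\simeq C^*(\DD_{n-1})$ for some $n\ge3$. By Propositions~\ref{prop.coop} and~\ref{prop.type}, Theorem~\ref{thm.recog} applies to $\Ar_n$ and extends it to an equivalence $\Ar_n\simeq C^*(\SC_n)$. The closed part of this extension is an equivalence $\ee_n^*\simeq C^*(\DD_n)$, so the induction continues.
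\end{proof}

\begin{remark}
The proof recovers the rational formality of $\DD_n$ for $n\ge3$ \cite{FW} from the case $n=2$. The idea of passing from $\DD_2$ to $\DD_n$ by additivity is not new; compare \cite{Saf,BH}.
\end{remark}

\section{Dimension two}\label{sec.two}

\subsection{Non-existence of finite models}

The spaces of $\SC_1$ are homotopy equivalent to finite sets, so its cohomology is a finite-dimensional model. The next result therefore completes the proof of Theorem~\ref{thm.B}.

\begin{theorem}\label{thm.nofinite}
No Hopf cooperad which is finite-dimensional in degree zero in every arity is a rational model of $\SC_2$.
\end{theorem}

\begin{proof}
Suppose that $\HH$ is such a model, and extend scalars to an algebraic closure $\Bbbk$ of $\Q$. Let $R$ be a non-negatively graded commutative dg-algebra with $R^0$ finite-dimensional. Let $\bar R$ be the quotient of $R^0$ by its nilradical. The projection $R\to\bar R$ is a natural map of dg-algebras.

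The algebra $\bar R$ is a product of copies of $\Bbbk$, so it is spanned by idempotents, and these lift to idempotents of $R^0$. An idempotent $e$ is a cocycle: from $de=2e\,de$ we get $e\,de=0$, and then $de=0$. Thus $H^0(R)\to\bar R$ is onto, with nilpotent kernel. It follows that $R\to\bar R$ is a quasi-isomorphism whenever $H^*(R)$ is a product of copies of $\Bbbk$ in degree zero.

Apply this to the square dual to \eqref{eq.square}. Its three corners other than $\HH(0,2)$ have cohomology $\Bbbk$, $\Bbbk$ and $\Bbbk\times\Bbbk$, so we may replace them by their quotients. The map from $\HH(0,2)$ to their homotopy pullback then factors through $\overline{\HH(0,2)}$, so it is zero on $H^1$. But this map is a quasi-isomorphism by Lemma~\ref{lem.hemi}, and $H^1(\HH(0,2))=\Bbbk$. This is a contradiction.
\end{proof}

\subsection{Drinfeld associators}

For $\mu\in\Q$, let $M_\mu(\Q)$ be Drinfeld's set of group-like series $\Phi(t_{12},t_{23})$ satisfying the pentagon and hexagon equations with braiding $e^{\mu t_{12}/2}$ \cite[\S5]{Dri}. The pairs $\phi=(\mu,\Phi)$ with $\Phi\in M_\mu(\Q)$ are the operad morphisms $\PaB\to\CDh$ \cite[\S I.10.2]{Fre}. This holds with or without nullary operations, because the pentagon forces the weight one part of $\Phi$ to vanish. Such a pair defines a morphism $\DD_1\otimes\DD_1\simeq\DD_2\to\BCD$, and hence an operad $\PP_\phi$.

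\begin{theorem}\label{thm.two}
The map $\phi\mapsto\PP_\phi$ is a bijection from $\bigsqcup_{\mu\in\Q}M_\mu(\Q)$ to the set of equivalence classes of operads of Swiss-Cheese type with open part identified with $\DD_1$ and closed part identified with $\BCD$.

If $\mu\ne0$, then $\PP_\phi\simeq\mathrm B\PaPCD^\phi$. If $\phi=(0,1)$, then $\PP_\phi$ is the formal operad, that is, the Voronov product of $\BCD$ and $\DD_1$. After forgetting the identifications, $\PP_\phi\simeq\PP_{\phi'}$ if and only if $\mu$ and $\mu'$ are both zero or both nonzero.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm.class}, the equivalence classes form the set $\pi_0\Map(\DD_2,\BCD)$. For a reduced target, this mapping space does not change when nullary operations are removed \cite[\S1]{HKK}. Without them, the objects of $\PaB$ form a free operad, so $\PaB$ is cofibrant among operads in groupoids. The set in question is therefore that of morphisms $\PaB\to\CDh$ modulo natural isomorphisms compatible with the operad structure.

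Such an isomorphism takes a value $e^{at_{12}}$ on the generating object. Its value on any object is then $\exp(a\sum_{i<j}t_{ij})$, which is central. So isomorphic morphisms are equal, and we obtain the bijection.

For $\mu\ne0$, the operad $\mathrm B\PaPCD^\phi$ is of Swiss-Cheese type by construction. By \cite[Theorem B]{Idr} and its proof, it receives a morphism from $\SC_2$ which is the identity on open parts and $\phi$ on closed parts. By Theorem~\ref{thm.class}, it is $\PP_\phi$.

The Voronov product \cite{Vor} of $\BCD$ and $\DD_1$ is also of Swiss-Cheese type, and it receives a morphism from the Voronov product of $\Com$ and $\DD_1$. Its classifying morphism is therefore $\DD_2\to\Com\to\BCD$, which is $(0,1)$.

Two triples that differ by an automorphism of $\BCD$ are equivalent. For $\mu\ne0$, the morphism $\phi$ induces an equivalence from the Malcev completion of $\PaB$ to $\CDh$ \cite[\S I.10.2]{Fre}. Any two such morphisms thus differ by an automorphism of $\BCD$.

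For $\mu=0$, Drinfeld proved that $M_0(\Q)=GRT_1(\Q)$ \cite[\S5]{Dri}. This group acts on the parenthesized version of $\CDh$, which is equivalent to $\CDh$. The element $\Phi$ fixes the symmetry and sends the trivial associator to $\Phi$ \cite[\S I.10.3]{Fre}. So it carries the morphism $(0,1)$ to $(0,\Phi)$.

It remains to tell the two classes apart. The square \eqref{eq.square} defines a map from the unreduced suspension $S^1$ of $\PP_\phi(2,0)$ to $\PP_\phi(0,2)\simeq K(\Q,1)$. By Lemma~\ref{lem.hemi} and naturality with respect to $\SC_2\to\PP_\phi$, this map is the arity two component of $\phi$. It is null-homotopic exactly when $\mu=0$, and this property does not depend on the identifications.
\end{proof}

\begin{thebibliography}{JMM06}

\bibitem[Arn69]{Arn} V. I. Arnold, \emph{The cohomology ring of the colored braid group}, Math. Notes 5 (1969).

\bibitem[Ber06]{Ber} J. Bergner, \emph{Rigidification of algebras over multi-sorted theories}, Algebr. Geom. Topol. 6 (2006).

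\bibitem[BH21]{BH} P. Boavida de Brito and G. Horel, \emph{On the formality of the little disks operad in positive characteristic}, J. Lond. Math. Soc. 104 (2021).

\bibitem[C\v{S}25]{CS} V. Carmona and A. \v{S}vraka, \emph{Additivity of constructible factorization algebras over manifolds with corners}, arXiv:2510.26504.

\bibitem[CHH18]{CHH} H. Chu, R. Haugseng and G. Heuts, \emph{Two models for the homotopy theory of $\infty$-operads}, J. Topol. 11 (2018).

\bibitem[Coh76]{Coh} F. Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$}, in Lecture Notes in Math. 533, Springer, 1976.

\bibitem[Dri91]{Dri} V. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$}, Leningrad Math. J. 2 (1991).

\bibitem[Fre17]{Fre} B. Fresse, \emph{Homotopy of operads and Grothendieck--Teichm\"uller groups}, Math. Surveys Monogr. 217, AMS, 2017.

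\bibitem[FW20]{FW} B. Fresse and T. Willwacher, \emph{The intrinsic formality of $E_n$-operads}, J. Eur. Math. Soc. 22 (2020).

\bibitem[HKK25]{HKK} G. Horel, M. Krannich and A. Kupers, \emph{Two remarks on spaces of maps between operads of little cubes}, High. Struct. 9 (2025).

\bibitem[Idr17]{Idr} N. Idrissi, \emph{Swiss-Cheese operad and Drinfeld center}, Israel J. Math. 221 (2017), arXiv:1507.06844.

\bibitem[JMM06]{JMM} C. Jensen, J. McCammond and J. Meier, \emph{The integral cohomology of the group of loops}, Geom. Topol. 10 (2006).

\bibitem[Kon99]{Kon} M. Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. 48 (1999).

\bibitem[Liv15]{Liv} M. Livernet, \emph{Non-formality of the Swiss-cheese operad}, J. Topol. 8 (2015).

\bibitem[Lur17]{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[MS18]{MS} V. Melani and P. Safronov, \emph{Derived coisotropic structures I: affine case}, Selecta Math. 24 (2018).

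\bibitem[Saf18]{Saf} P. Safronov, \emph{Braces and Poisson additivity}, Compos. Math. 154 (2018).

\bibitem[Tam03]{Tam} D. Tamarkin, \emph{Formality of chain operad of little discs}, Lett. Math. Phys. 66 (2003).

\bibitem[Tho16]{Tho} J. Thomas, \emph{Kontsevich's Swiss cheese conjecture}, Geom. Topol. 20 (2016).

\bibitem[Tur24]{Tur} V. Turchin, \emph{Mapping spaces of Swiss cheese operads}, arXiv:2410.02190.

\bibitem[Vor99]{Vor} A. Voronov, \emph{The Swiss-cheese operad}, Contemp. Math. 239 (1999).

\bibitem[Wil15]{Wil} T. Willwacher, \emph{Models for the $n$-Swiss Cheese operads}, arXiv:1506.07021.

\end{thebibliography}

\end{document}
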